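\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newenvironment{Proof}[1][Proof]{\emph{#1:}}{\hspace*{\fill}\ensuremath{\square}\vspace{1ex}}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{\Large\bf An invariance principle without cutoffs for Gibbs measures relative to Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brownian motion weighted by a pair potential of Nelson type is shown to have an infinite volume limit and to satisfy a functional central limit theorem. No infrared, ultraviolet or small coupling condition is needed. For a large class of dispersion relations we find the exact condition under which the limit is nondegenerate. In particular, the massless Nelson model in three dimensions is diffusive at every coupling, even with both cutoffs removed. If the ultraviolet cutoff is kept, its diffusion matrix is the inverse effective mass.
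\end{abstract}

\section{Introduction}

Let $\W^0$ be the law of two-sided standard Brownian motion $t\mapsto q_t$ in $\R^d$ with $q_0=0$. For a bounded time window $I$ we form the Gibbs measure
\begin{equation}\label{gibbs}
\N_I=\frac1{Z_I}\exp\left(-\int_I\int_I W(q_t-q_s,t-s)\,dt\,ds\right)\W^0 ,
\end{equation}
where $Z_I$ is the normalization. The pair potentials of interest describe a quantum particle coupled to a scalar Bose field. They read
\begin{equation}\label{W}
W(x,t)=-\frac12\int\cos(k\cdot x)\,e^{-\om|t|}\,d\nu(k,\om),
\end{equation}
with $\nu$ a measure on $\R^d\times(0,\infty)$, for the moment finite. For a field with dispersion relation $\om(k)$ and form factor $\widehat\rho$, $\nu$ is the image of $|\widehat\rho(k)|^2dk/(2\om(k))$ under $k\mapsto(k,\om(k))$. One asks whether $\N_I$ has a limit as $I$ grows, whether then
\begin{equation}\label{ip}
\lim_{\eps\to0}\sqrt\eps\,q_{t/\eps}=\sqrt D\,b(t)
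\end{equation}
in distribution with $b$ a standard Brownian motion, and whether the diffusion matrix $D$ is strictly positive.

Betz and Spohn \cite{BS} proved convergence and (\ref{ip}) by the Kipnis--Varadhan method, assuming
\begin{equation}\label{old}
\int(1+\om^{-1}+\om^{-2})\,d\nu<\infty .
\end{equation}
They obtained $D>0$ if also $\int |k|^2(\om^{-1}+\om^{-3})\,d\nu<\infty$. Condition (\ref{old}) excludes the massless Nelson model, for which $d=3$, $\om(k)=|k|$, $\widehat\rho(0)\ne0$, and $W$ decays like $t^{-2}$. For that model Gubinelli \cite{Gu} constructed a unique Gibbs measure at small coupling, but his central limit theorem does not apply to it. Mukherjee \cite{Mu} obtained a central limit theorem with $D>0$ for radial potentials satisfying $|W(x,t)|\le C(1+|t|)^{-2-\delta}$. The Fr\"ohlich polaron was treated by Mukherjee and Varadhan \cite{MV}, and for all couplings by Betz and Polzer \cite{BP}. The functional central limit theorem of \cite{BP} requires $-W(\cdot,t)$ to be quasiconcave and $Z_{[0,2T]}/Z_{[0,T]}^2$ to be bounded. For the potentials (\ref{W}) the latter amounts to the existence of a ground state in Fock space, and it fails for the massless Nelson model, as is pointed out in \cite{BP}. The papers \cite{Gu,Mu,BP} also cover potentials not of the form (\ref{W}), which we do not consider.

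Our proof needs neither a ground state nor mixing. Since $-W$ is a superposition of cosines, the correlation inequalities of Ginibre \cite{Gi} and of Fr\"ohlich and Park \cite{FP} apply. They bound the Laplace transform of $q$ from above by that of a system cut into independent blocks, and from below by that of a Gaussian process. Reflection positivity shows that the two bounds agree in the scaling limit. The same inequalities define $\N_I$ when $\nu$ is infinite and (\ref{W}) may diverge.

The main result is the following.

\begin{Theorem}\label{main}
Let $\nu$ be any $\sigma$-finite measure on $\R^d\times(0,\infty)$.
\begin{itemize}
\item[(i):] Let $I_n$ be bounded intervals increasing to an interval $I$, and let $\nu_n=g_n\nu$ be finite measures with $0\le g_n\le1$ and $g_n\to1$. The measures (\ref{gibbs}) built from $\nu_n$ and $I_n$ converge weakly on $C(\R,\R^d)$ to a measure $\N_I$, which depends only on $\nu$ and $I$. Moreover $\N_{I_n}\to\N_I$ weakly.
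\item[(ii):] There is a matrix $0\le D\le1$ such that (\ref{ip}) holds in $C([0,\tau],\R^d)$ under $\N_{I_\eps}$, for every $\tau>0$ and every choice of intervals $I_\eps\supset[0,\tau/\eps]$. In particular it holds under $\N_\R$ and under $\N_{[0,\infty)}$.
\item[(iii):] $D>0$ if
\begin{equation}\label{suff}
\int_{\om\le1}\frac{|k|^2\,d\nu}{\om^2(\om+|k|^2)(1+|k|^2)}
+\int_{\om>1}\frac{d\nu}{\sqrt\om\,(\om+|k|^2)}<\infty .
\end{equation}
\item[(iv):] $D>0$ only if
\begin{equation}\label{nec}
\int\frac{|k|^2}{(\om+|k|^2)^3}\,d\nu<\infty .
\end{equation}
\end{itemize}
\end{Theorem}

Condition (\ref{old}) alone implies (\ref{suff}). Under a hypothesis weaker than (\ref{old}), the convergence $\N_{I_n}\to\N_I$ extends to all bounded measurable local functions, which is the notion used in \cite{BS}; see Proposition \ref{local}. For the usual dispersion relations, (iii) and (iv) match.

\begin{Corollary}\label{iff}
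Let $U=\{|k|>1\}\cup\{\om>1\}$. Assume that $\om\ge c\min(1,|k|^2)$ $\nu$-almost everywhere for some $c>0$, and that $\int_U\om^{-1/2}(\om+|k|^2)^{-1}d\nu<\infty$, which is then automatic for finite $\nu$. Then
$$
D>0\quad\mbox{if and only if}\quad\int_{U^c}|k|^2\om^{-3}\,d\nu<\infty .
$$
\end{Corollary}

Indeed, on $U^c$ the integrands of (\ref{suff}) and (\ref{nec}) are both comparable to $|k|^2\om^{-3}$, and the contribution of $U$ to (\ref{suff}) is finite by assumption.

Our second theorem identifies $D$. For $P\in\R^d$ put
\begin{equation}\label{eP}
e(P)=-\lim_{T\to\infty}\frac1T\log\E_{\N_{[0,T]}}\big(\cos(P\cdot q_T)\big).
\end{equation}
By the Feynman--Kac formula, $e(P)=E(P)-E(0)$, where $E(P)$ is the bottom of the spectral measure of the Fock vacuum for the Hamiltonian at total momentum $P$; see \cite{DS,Po}. The curvature of $e$ at zero is the inverse effective mass.

\begin{Theorem}\label{mass}
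Let $\nu$ be finite, with $\om\ge c|k|$ $\nu$-almost everywhere for some $c>0$. Suppose that $D>0$ or $D=0$, as is always the case for rotation invariant $\nu$. Then
$$
e(P)=\tfrac12\,P\cdot DP+o(|P|^2)\qquad\mbox{as }P\to0 .
$$
\end{Theorem}

This relation was proposed by Spohn \cite{Sp} and proved by Dybalski and Spohn \cite{DS} for models with a spectral gap. For a class of completely monotone couplings, Polzer \cite{Po} recently proved one inequality in general, and equality when the vacuum overlap of the ground state is positive and continuous at $P=0$. For the massless Nelson model at small coupling, $E(P)$ is known to be analytic near zero \cite{AH}.

\medskip
{\bf Remark:} Take $\om(k)=|k|$ and $\widehat\rho$ bounded. For $d=3$, Theorem \ref{main} gives (\ref{ip}) with $D>0$ at every coupling. This includes $|\widehat\rho|^2\equiv\alpha$, that is
$$
W(x,t)=-\frac{\pi\alpha}{|x|^2+t^2},
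$$
the model with neither cutoff, whose ultraviolet limit in a finite time window is studied in \cite{GHL}. If $\int|\widehat\rho|^2|k|^{-1}dk<\infty$, Theorem \ref{mass} shows that the effective mass is $D^{-1}$. For $d\le2$ and radial $\widehat\rho$ bounded away from zero near the origin, $D=0$ at every coupling. The Fr\"ohlich polaron, $d=3$, $\om=1$, $|\widehat\rho|^2=\alpha|k|^{-2}$, also satisfies (\ref{suff}).

Two questions are left open. Outside the setting of Corollary \ref{iff} there is a gap between (\ref{suff}) and (\ref{nec}); an example in Section \ref{sec.upper} shows that (\ref{nec}) alone is not sufficient. And we do not prove Theorem \ref{mass} for infinite $\nu$.

\section{Correlation inequalities and the infinite volume limit}

Throughout, $f$ and $g$ are $\R^d$-valued step functions of bounded support, $\|f\|$ is the $L^2$-norm, and $q(f)=\int f\cdot dq$, a finite linear combination of increments. A \emph{bond} is a point $(s,t,k,\om)$ with $s<t$. We associate with it the function $h=k1_{[s,t]}$ and call $t-s$ its length. For a finite measure $\La$ on bonds, of mass $|\La|$, put
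$$
S_\La=\int\cos q(h)\,d\La,\qquad \N_\La=Z_\La^{-1}e^{S_\La}\,\W^0 .
$$
The measure (\ref{gibbs}) corresponds to $d\La_I=1_{\{s,t\in I\}}e^{-\om(t-s)}ds\,dt\,d\nu$. Expectations are written $\av{\cdot}$, with a subscript $\La$ or $I$ when needed, and $\av{\cdot\,;\cdot}$ is the covariance. $\N_\La$ is invariant under $q\mapsto-q$. We set
$$
\chi(f)=\av{\cos q(f)},\qquad M(f)=\av{\cosh q(f)}=\av{e^{q(f)}},\qquad V(f)=\av{q(f)^2},
$$
and write $V(f,g)$ for the bilinear form of $V$.

Let $(h_j)$ be a Poisson process with intensity $\La$, let $\sigma_j$ be independent symmetric signs, and let $K=\sum_j\sigma_jh_j$. With $\bE$ the corresponding expectation,
\begin{equation}\label{poisson}
e^{S_\La}=e^{|\La|}\,\bE\prod_j\cos q(h_j)=e^{|\La|}\,\bE\,e^{iq(K)} .
\end{equation}
This is the momentum space form of the expansion used in \cite{MV,BP}.

The next proposition collects inequalities that are known in other settings. Part a) is from \cite{Gi,FP}. Part b) is the analogue of an inequality of Regev and Stephens-Davidowitz \cite{RS} for Gaussians on lattices. Part c) is a form of Gaussian domination, cf.\ \cite{FSS,EL}.

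\begin{Proposition}\label{corr}
Let $\La$ be finite.
\begin{itemize}
\item[a)] $\chi(f)$ is increasing in $\La$, while $M(f)$ and $V(f)$ are decreasing. In particular,
\begin{equation}\label{subg}
\chi(f)\ge e^{-\|f\|^2/2},\qquad M(f)\le e^{\|f\|^2/2},\qquad V(f)\le\|f\|^2 .
\end{equation}
\item[b)] $M(f)\ge e^{V(f)/2}$, and $\Phi(f)=\log\chi(f)+\frac12V(f)$ is nonnegative and convex.
\item[c)] For every bounded real function $y$ of the bond,
$$
\av{\Big(\int y\sin q(h)\,d\La\Big)^2}\le\int y^2\,d\La .
$$
\end{itemize}
\end{Proposition}

\begin{Proof}
a) Let $q,q'$ be independent with law $\N_\La$, and put $x=(q+q')/2$, $x'=(q-q')/2$. Under $\W^0\otimes\W^0$ the paths $x,x'$ are independent and identically distributed, and
$$
S_\La(q)+S_\La(q')=2\int\cos x(h)\cos x'(h)\,d\La .
$$
Expanding the exponential shows that $F(x)F(x')$ has nonnegative expectation for every real $F$ of at most exponential growth. Now
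\begin{eqnarray*}
\cos q(f)-\cos q'(f)&=&-2\sin x(f)\sin x'(f),\\
\cosh q(f)-\cosh q'(f)&=&2\sinh x(f)\sinh x'(f).
\end{eqnarray*}
Multiplying two such differences gives
\begin{equation}\label{ginibre}
\av{\cos q(f);\cos q(g)}\ge0,\qquad\av{\cosh q(f);\cosh q(g)}\ge0,
\end{equation}
and $\av{\cosh q(f);\cos q(g)}\le0$. Differentiation along $\La+r\La'$, $r\ge0$, yields the monotonicity of $\chi$ and $M$. That of $V$ follows by expanding $M(\eps f)$. Comparison with $\La=0$ gives (\ref{subg}).

b) The law of $(q,q')$ is again of the form $\N_\La$, in dimension $2d$. Apply (\ref{ginibre}) to it, with the linear functionals $q(f)+q'(f)$ and $q(g)-q'(g)$. The result is
$$
\chi(f+g)\chi(f-g)\ge\chi(f)^2\chi(g)^2,\qquad M(f+g)M(f-g)\ge M(f)^2M(g)^2 .
$$
Taking $g=f$ and iterating, we get $M(f)\ge M(2^{-n}f)^{4^n}\to e^{V(f)/2}$. In the same way $\chi(f)\ge e^{-V(f)/2}$, so $\Phi\ge0$. Therefore
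$$
\Phi(f+g)+\Phi(f-g)\ge2\Phi(f)+2\Phi(g)\ge2\Phi(f).
$$
Since $\Phi$ is continuous along lines, it is convex.

c) As in (\ref{poisson}), for real $r$,
$$
\E_{\W^0}\exp\int\cos(q(h)+ry)\,d\La=e^{|\La|}\,\bE\Big(e^{-\|K\|^2/2}\,e^{ir\sum_j\sigma_jy_j}\Big).
$$
This is maximal at $r=0$. The second derivative there is thus nonpositive, which bounds the left hand side in c) by $\int y^2\chi(h)\,d\La$.
\end{Proof}

For $\sigma$-finite $\La$ we define $\chi_\La(f)$ as the supremum of $\chi_{\La'}(f)$ over finite $\La'\le\La$.

\begin{Proposition}\label{limit}
$\chi_\La$ is the characteristic functional of a probability measure $\N_\La$ on $C(\R,\R^d)$. If $\La_n=g_n\La$ with $0\le g_n\le1$ and $g_n\to1$ almost everywhere, then $\N_{\La_n}\to\N_\La$ weakly. Parts a) and b) of Proposition \ref{corr} hold for $\sigma$-finite $\La$.
\end{Proposition}

\begin{Proof}
Clearly $\chi_{\La_n}\le\chi_\La$. If $\La'\le\La$ is finite, then $g_n\La'\le\La_n$ and $g_n\La'\to\La'$ in total variation, so $\liminf\chi_{\La_n}(f)\ge\chi_{\La'}(f)$. Hence $\chi_{\La_n}(f)\to\chi_\La(f)$.

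Take first $\La_n$ finite. By (\ref{subg}), $\av{|q_t-q_s|^4}_{\La_n}\le C|t-s|^2$, so the measures are tight and converge to some $\N_\La$. By (\ref{subg}) again, $M$ and $V$ converge as well, and a) and b) pass to the limit. The tightness argument now applies to general $\La_n$.
\end{Proof}

With $\La=\La_I$ this proves Theorem \ref{main}(i). By uniqueness of the limit, the law of the increments under $\N_I$ is covariant under translations of $I$. In particular $\N_\R$ has stationary increments. The stronger form of convergence is as follows.

\begin{Proposition}\label{local}
Let $\nu$ be finite and $\int|k|^2\om^{-2}(\om+|k|^2)^{-1}d\nu<\infty$. If $I_n$ are bounded intervals increasing to $I$, then $\av F_{I_n}\to\av F_I$ for every bounded measurable $F$ depending on a bounded piece of the path.
\end{Proposition}

The proof is given in the appendix.

Up to now the time dependence of $W$ has played no role. It enters through reflection positivity.

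\begin{Proposition}\label{rp}
Let $I$ be symmetric about $c$. Let $F$ be a real, continuous, polynomially bounded function of finitely many of the increments $q_{c+t}-q_c$, $t\ge0$, and let $\Theta F$ be the same function of $q_{c-t}-q_c$. Then $\av{F\,\Theta F}_I\ge0$. In particular, let $\varphi:\R^d\to\R$ be odd, continuous and polynomially bounded, let $0<t\le u$, and let $I$ be symmetric about $(u+t)/2$. Then
\begin{equation}\label{neg}
\av{\varphi(q_t)\,\varphi(q_{u+t}-q_u)}_I\le0 .
\end{equation}
\end{Proposition}

\begin{Proof}
By approximation we may take $\nu$ finite and $I=[c-a,c+a]$. The bonds with $s<c<t$ contribute $\int(X\,\Theta X+Y\,\Theta Y)\,d\nu$ to the exponent, where
$$
X+iY=\int_0^ae^{ik\cdot(q_{c+t}-q_c)-\om t}dt .
$$
The other bonds contribute a term $S_++\Theta S_+$. Under $\W^0$ the two halves of the path are independent and identically distributed, so expanding the exponential of the first contribution gives a sum of integrals of squares. For (\ref{neg}) take $F=\varphi(q_{u+t}-q_u)$, for which $\Theta F=-\varphi(q_t)$.
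\end{Proof}

\section{The central limit theorem}

We first construct $D$. For $\gamma\in\R^d$ and $0\le a\le\infty$ put
$$
v_a(t)=\av{(\gamma\cdot q_t)^2}_{[-a,t+a]},
$$
where $a=\infty$ refers to $\N_\R$. The point is that the two extreme cases $a=0$ and $a=\infty$ grow at the same rate.

\begin{Proposition}\label{D}
There is a symmetric matrix $0\le D\le1$ such that for all $\gamma$
$$
\gamma\cdot D\gamma=\inf_{t>0}\frac{v_0(t)}t=\lim_{t\to\infty}\frac{v_0(t)}t=\lim_{t\to\infty}\frac{v_\infty(t)}t .
$$
If $\nu_n$ increases to $\nu$, the corresponding matrices decrease to $D$.
\end{Proposition}

\begin{Proof}
Deleting the bonds that cross the time $t$ increases the variance and makes the increments on the two sides independent. Hence $v_0(t+t')\le v_0(t)+v_0(t')$. Also $v_0(t)\le|\gamma|^2t$. So $v_0(t)/t$ converges to its infimum. The limit is a quadratic form in $\gamma$, and this defines $D$. The last assertion follows by exchanging the infima over $n$ and $t$.

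Let $a<\infty$. The interval $[-a,2t+a]$ is symmetric about $t$. By (\ref{neg}), $\gamma\cdot q_t$ and $\gamma\cdot(q_{2t}-q_t)$ have nonpositive covariance in this volume. By monotonicity in the volume, each has variance at most $v_a(t)$. Thus $v_a(2t)\le2v_a(t)$, and so $v_a(2^nt)\le2^nv_a(t)$. The increments over the two boundary pieces of length $a$ are controlled by (\ref{subg}), which gives
$$
v_0(2^nt+2a)^{1/2}\le v_a(2^nt)^{1/2}+|\gamma|\sqrt{2a}\le\big(2^nv_a(t)\big)^{1/2}+|\gamma|\sqrt{2a}.
$$
Letting $n\to\infty$ we find $\gamma\cdot D\gamma\le v_a(t)/t$. Letting $a\to\infty$ we conclude that $t\,\gamma\cdot D\gamma\le v_\infty(t)\le v_0(t)$.
\end{Proof}

\begin{Proof}[Proof of Theorem \ref{main}(ii)]
Let $f=\sum_j\gamma_j1_{J_j}$ with finitely many non-overlapping intervals $J_j\subset[0,\tau]$, and put
$$
f_\eps(t)=\sqrt\eps f(\eps t),\qquad Q=\sum_j|J_j|\,\gamma_j\cdot D\gamma_j .
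$$
We claim that
\begin{equation}\label{laplace}
\lim_{\eps\to0}M_{I_\eps}(f_\eps)=e^{Q/2}.
\end{equation}

For the upper bound fix $L>0$. Place $n_j=\lfloor|J_j|/(\eps L)\rfloor$ consecutive blocks of length $L$ in $J_j/\eps$, and delete all bonds that do not lie within one block. By Proposition \ref{corr} a),
$$
M_{I_\eps}(f_\eps)\le\prod_j\av{e^{\sqrt\eps\gamma_j\cdot q_L}}_{[0,L]}^{n_j}e^{\eps L|\gamma_j|^2/2}
\;\longrightarrow\;\exp\Big(\sum_j\frac{|J_j|}{2L}\av{(\gamma_j\cdot q_L)^2}_{[0,L]}\Big).
$$
As $L\to\infty$ the right hand side tends to $e^{Q/2}$.

For the lower bound, Proposition \ref{corr} a) and b) give
$$
M_{I_\eps}(f_\eps)\ge M_\R(f_\eps)\ge e^{V_\R(f_\eps)/2}.
$$
Let $V'$ be the variance form after deleting all bonds that do not lie within one of the intervals $J_j/\eps$. By Proposition \ref{D}, $V'(f_\eps)\to Q$. The form $V'-V_\R$ is nonnegative, and by Proposition \ref{D} it tends to zero on each summand $\sqrt\eps\gamma_j1_{J_j/\eps}$ of $f_\eps$. By the triangle inequality it tends to zero on $f_\eps$. Thus $V_\R(f_\eps)\to Q$, and (\ref{laplace}) follows.

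Equation (\ref{laplace}) gives convergence of the finite dimensional distributions. The bound (\ref{subg}) is invariant under diffusive scaling, so it gives tightness, and also convergence of all moments.
\end{Proof}

\section{Lower bound for the diffusion matrix}

Here we prove Theorem \ref{main}(iii). The bound of \cite{BS} follows \cite{BLL,Sp} and integrates by parts along translations of the increments. This requires two derivatives of $W$. We use sign changes of the increments instead.

Assume (\ref{suff}). By Proposition \ref{D} it suffices to bound $D$ from below for finite measures $\nu'\le\nu$ of compact support in $\R^d\times(0,\infty)$, uniformly in $\nu'$. In this section all Gibbs measures are built from $\nu'$, and constants $C$ depend only on $\nu$ and $d$.

We start with an a priori bound. It rests on an application of It\^o's formula of the kind used for ultraviolet estimates in \cite{GHL,BT}. Let $H_T$ be the relative entropy of $\N_{[0,T]}$ with respect to $\W^0$, and put
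$$
\eta=\limsup_{T\to\infty}\frac{H_T}T,\qquad
G(k,\om)=\int_0^\infty e^{-\om t}\chi_\R(k1_{[0,t]})\,dt,\qquad\lambda=\om+\tfrac12|k|^2 .
$$

\begin{Proposition}\label{entropy}
We have $\eta\le C$, and $G(k,\om)\le C/\lambda$ for all $k$ and all $\om\ge1$.
\end{Proposition}

\begin{Proof}
The density of $\N_{[0,T]}$ is bounded above and below. By Girsanov's theorem, under this measure $q_t-\int_0^t\beta_u\,du$ is a Brownian motion for some adapted drift $\beta$, and $H_T=\frac12\int_0^T\av{|\beta_u|^2}du$; see \cite{Fo}. Fix $(k,\om)$ and let
$$
A_u=\int_0^ue^{ik\cdot(q_u-q_s)-\om(u-s)}ds,\qquad G_T=\frac1T\int_0^T\av{\mathrm{Re}\,A_u}_{[0,T]}du .
$$
Then $|A_u|\le1/\om$. Also $G_T\to G$, since $\chi_I\to\chi_\R$ as $I$ increases to $\R$. We have
$$
dA=(1-\lambda A)\,du+iA\,k\cdot dq,\qquad d|A|^2=2(\mathrm{Re}\,A-\om|A|^2)\,du .
$$
The second identity gives $\om\int_0^T\av{|A_u|^2}du\le TG_T$. Taking expectations in the first and using the Schwarz inequality, we get
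$$
\lambda G_T\le1+\frac1{\om T}+|k|\Big(\frac{2H_T}T\Big)^{1/2}\Big(\frac{G_T}\om\Big)^{1/2}.
$$

By Jensen's inequality, with $S$ the exponent in (\ref{gibbs}),
$$
H_T=\av S-\log Z_{[0,T]}\le\av S-\E_{\W^0}(S).
$$
Dividing by $T$ we obtain
\begin{equation}\label{eta}
\eta\le\int(G-\lambda^{-1})\,d\nu'<\infty .
\end{equation}
So we may let $T\to\infty$ above. This gives $G\le\lambda^{-1}+z\sqrt G$ with $z=\sqrt{2\eta}\,|k|/(\lambda\sqrt\om)$. Therefore $\sqrt G\le\lambda^{-1/2}+z$, and
\begin{equation}\label{G}
G-\lambda^{-1}\le z\lambda^{-1/2}+z^2\le\frac{2\sqrt\eta}{\sqrt\om\,\lambda}+\frac{4\eta}{\om\lambda}.
\end{equation}

By (\ref{suff}), the functions $(\sqrt\om\lambda)^{-1}$ and $(\om\lambda)^{-1}$ are $\nu$-integrable on $U_R=\{|k|>R\}\cup\{\om>R\}$ for $R\ge1$. Fix $R$ such that $\int_{U_R}(\om\lambda)^{-1}d\nu\le1/8$. Outside $U_R$ we use $G\le1/\om$, that is $G-\lambda^{-1}\le|k|^2/(2\om\lambda)$, which is $\nu$-integrable there by (\ref{suff}). Now (\ref{eta}) and (\ref{G}) yield $\eta\le C+C\sqrt\eta+\eta/2$. Hence $\eta\le C$, and the bound on $G$ follows from (\ref{G}).
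\end{Proof}

Write $\nu'=\nu_1+\nu_2$, where $\nu_1$ is the restriction to $\{|k|^2\le\om\le1\}$. By (\ref{suff}),
\begin{equation}\label{split}
\int\frac{|k|^2}{\om^3}\,d\nu_1\le C,\qquad\int\frac{1+\om}{\om^2(1+\om+|k|^2)}\,d\nu_2\le C .
\end{equation}
We work in the volume $[0,N]$, divided into blocks $B_n=[n-1,n]$. Fix a unit vector $\gamma$ and let $\xi_n=\gamma\cdot(q_n-q_{n-1})$. Let $\theta_n$ change the sign of all increments within $B_n$ and keep those within the other blocks. The $\theta_n$ are commuting involutions preserving $\W^0$. We decompose the exponent as
$$
S=S'+\sum_{i\le j}S_{ij},
$$
where $S'$ comes from $\nu_1$, and $S_{ij}$ from the $\nu_2$-bonds with $s\in B_i$, $t\in B_j$. Note that $\theta_n$ changes $S_{ij}$ only if $i<j$ and $i\le n\le j$.

For $i<j$ we have $|S_{ij}|\le a_{ij}$, where
$$
a_{ij}=\int e^{-\om(j-i-1)}|A_i^-||A_{j-1}^+|\,d\nu_2,\qquad A_m^\pm=\int_0^1e^{ik\cdot(q_{m\pm t}-q_m)-\om t}dt .
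$$
Each $\theta_n$ either fixes $A^\pm_m$ or conjugates it, so $a_{ij}$ is invariant under all $\theta_n$. Since $0\le\chi_{[0,N]}\le\chi_\R$, Proposition \ref{entropy} gives
$$
\av{|A_m^\pm|^2}\le2\int_0^1e^{-2\om t}dt\int_0^1e^{-\om r}\chi_\R(k1_{[0,r]})\,dr\le\frac C{(1+\om)(1+\om+|k|^2)} .
$$
Let $R_n$ be the sum of the $a_{ij}$ over $i<j$ with $i\le n\le j$. We have $\sum_{m\ge1}(m+1)e^{-\om(m-1)}\le2(1+\om)^2/\om^2$, and so by (\ref{split})
\begin{equation}\label{Rn}
\av{R_n}\le C .
\end{equation}

Next we control $S'$. Put $\Delta_n=S'\circ\theta_n-S'$. For a bond $h$ let $x_n=q(h1_{B_n})$, so that $\theta_n$ replaces $q(h)$ by $q(h)-2x_n$. A bond of length $r$ meets at most $r+2$ blocks, and the starting times for which it meets $B_n$ have measure at most $r+1$. Using $0\le1-\cos x\le x^2/2$ and (\ref{subg}),
$$
\av{|\cos(q(h)-2x_n)-\cos q(h)|}\le\|h\|^2=|k|^2r .
$$
For $m\ne n$, the double difference of $\cos q(h)$ under $\theta_m,\theta_n$ is at most $4|x_mx_n|$ in modulus. Moreover $\av{|\xi_m\xi_nx_mx_n|}\le C|k|^2$ by (\ref{subg}). Together with (\ref{split}) these bounds give
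\begin{equation}\label{Delta}
\begin{split}
&\av{|\Delta_n|}+\sum_{m\ne n}\av{|\xi_m\xi_n|\,|\Delta_m-\Delta_m\circ\theta_n|}\\
&\qquad\le C\int d\nu_1\,|k|^2\int_0^\infty(r+2)^2e^{-\om r}dr\le C .
\end{split}
\end{equation}

We now decouple the $\nu_2$-part by a random cluster construction \cite{ES}. Given $q$, mark the pairs $i<j$ independently with probabilities $1-e^{-(S_{ij}+a_{ij})}$. Write $\E$ for the joint expectation. The joint density of path and marks is proportional to $e^{S'}\Gamma$, where
$$
\Gamma=\prod_ie^{S_{ii}}\prod_{i<j}e^{-a_{ij}}\prod_{(i,j)\ \mathrm{marked}}\big(e^{S_{ij}+a_{ij}}-1\big).
$$
Call $n$ \emph{free} if no marked pair has $i\le n\le j$. Given $q$, this has probability at least $e^{-2R_n}$. If $n$ is free, then $\Gamma\circ\theta_n=\Gamma$, where $\theta_n$ acts on the path only. Define
$$
Y_n=1_{\{n\ \mathrm{free}\}}\,\xi_n\min(1,e^{\Delta_n}).
$$
Then $Y_ne^{S'}\Gamma$ is odd under $\theta_n$. Hence, for square integrable $F$,
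\begin{equation}\label{ibp}
\E(Y_nF)=\tfrac12\,\E\big(Y_n(F-F\circ\theta_n)\big).
\end{equation}

Take first $F=Y_m$ with $m\ne n$. As $\min(1,e^x)$ has Lipschitz constant one, (\ref{Delta}) gives $\sum_{m\ne n}|\E(Y_nY_m)|\le C$. Since $\E(Y_n^2)\le1$, the sum $Y=\sum_nY_n$ satisfies
\begin{equation}\label{Y2}
\E(Y^2)\le CN .
\end{equation}
Next take $F=\gamma\cdot q_N=\sum_m\xi_m$. By (\ref{ibp}), Jensen's inequality, (\ref{Rn}) and (\ref{Delta}),
$$
\frac1N\E(Y\,\gamma\cdot q_N)\ge\frac1N\sum_n\av{\xi_n^2e^{-2R_n-|\Delta_n|}}\ge\exp\Big(\frac1N\sum_n\av{\log\xi_n^2}-C\Big).
$$
Under $\W^0$ the $\xi_n$ are independent standard Gaussians. The entropy inequality $\av F\le H_N+\log\E_{\W^0}(e^F)$ therefore yields
$$
-\frac14\sum_n\av{\log\xi_n^2}\le H_N+N\log\E_{\W^0}\big(|\xi_1|^{-1/2}\big).
$$
By Proposition \ref{entropy} we conclude that $\E(Y\,\gamma\cdot q_N)\ge N/C$ for large $N$. The Schwarz inequality and (\ref{Y2}) give $v_0(N)\ge N/C$. Hence $D\ge1/C$, uniformly in $\nu'$, and Theorem \ref{main}(iii) is proved.

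\section{Upper bound for the diffusion matrix}\label{sec.upper}

We prove Theorem \ref{main}(iv). Subdiffusive bounds for certain long range attractive potentials were derived in \cite{BSS} from the Gaussian correlation inequality. Our argument is different: we linearize the sine in Proposition \ref{corr} c) and control the error by reflection positivity.

Suppose that the integral in (\ref{nec}) is infinite, and fix $0<\eps<1$. Since
$$
\int_0^\infty1_{\{|k|^2t\le\eps\}}t^2e^{-\om t}dt\ge\frac{\eps^3}{3e\,(\om+|k|^2)^3},
$$
we can find a finite $\nu'\le\nu$ and $R<\infty$ with the following property. If
$$
dm=1_{\{|k|^2t\le\eps,\ |k|\le R,\ 0<t\le R\}}\,e^{-\om t}\,dt\,d\nu',\qquad B=\int t^2\,k\otimes k\,dm,
$$
then the largest eigenvalue $a$ of the matrix $B$ satisfies $a\ge\eps^{-2}$. Let $\gamma$ be a corresponding unit eigenvector. We work under the measure $\N_\R$ built from $\nu'$, with diffusion matrix $D'\ge D$, and write $\|\cdot\|_2$ for its $L^2$-norm. Put
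$$
X_L=\int dm\;t\,(k\cdot\gamma)\int_0^L\sin\big(k\cdot(q_{u+t}-q_u)\big)\,du .
$$
This is a bounded continuous function of the path. Proposition \ref{corr} c), applied in finite volume and followed by the limit $I\uparrow\R$, gives $\|X_L\|_2^2\le La$.

Write $\sin x=x-r(x)$. We have
$$
\int_0^L(q_{u+t}-q_u)\,du=tq_L+\int_0^t(q_{L+u}-q_L-q_u)\,du .
$$
So the linear term contributes $a\,\gamma\cdot q_L$ to $X_L$, up to an error that is bounded in $L^2$ uniformly in $L$.

The function $r$ is odd, with $|r(x)|\le|x|^3/6$. By (\ref{neg}), the stationary process $r_u=r(k\cdot(q_{u+t}-q_u))$ has nonpositive correlations at distances at least $t$. With (\ref{subg}) we get, on the support of $m$,
$$
\Big\|\int_0^Lr_u\,du\Big\|_2^2\le2tL\,\|r_0\|_2^2\le C^2Lt\,(|k|^2t)^3\le C^2L\,\eps^2|k|^2t^2,
$$
where $C$ is a numerical constant. The contribution of $r$ to $X_L$ thus has norm at most $C\eps\sqrt L\,\mathrm{tr}B\le Cd\,\eps a\sqrt L$. Dividing by $a\sqrt L$ and letting $L\to\infty$, we arrive at
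$$
(\gamma\cdot D\gamma)^{1/2}\le(\gamma\cdot D'\gamma)^{1/2}\le a^{-1/2}+Cd\,\eps\le(1+Cd)\,\eps .
$$
Since $\eps$ was arbitrary, the smallest eigenvalue of $D$ is zero. This completes the proof of Theorem \ref{main}.

\medskip
{\bf Remark:} Without a lower bound on $\om$, (\ref{nec}) does not imply $D>0$. Take $d=1$ and $d\nu=\delta_1(dk)\,e^{-\om}d\om$, so that $W(x,t)=-\cos x/(2+2|t|)$ and (\ref{nec}) holds. Put $c_t=\av{\cos q_t}_\R$. Restricting the partition function to paths with $|q_t|\le\eps$ on $[0,T]$, we find
$$
\int_0^T\frac{T-t}{1+t}\,c_t\,dt\ge\av S_{[0,T]}\ge\log Z_{[0,T]}\ge(1-2\eps^2)\int_0^T\frac{T-t}{1+t}\,dt-C_\eps T .
$$
The last integral grows like $T\log T$, so $\limsup_{t\to\infty}c_t=1$. Proposition \ref{rp} and the Schwarz inequality give $c_{s+t}^2\le c_{2s}c_{2t}$. Thus $c_t$ is convex and bounded, hence nonincreasing, and so $c_t\equiv1$. By continuity of the paths, $q\equiv0$ and $D=0$.

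\section{The effective mass}

It remains to prove Theorem \ref{mass}. By Proposition \ref{corr} a), $\log\chi_{[0,T]}(P1_{[0,T]})$ is superadditive in $T$, so the limit (\ref{eP}) exists. Since $\Phi\ge0$,
$$
0\le e(P)\le\tfrac12P\cdot DP .
$$
This settles the case $D=0$. Let $D>0$. Then (\ref{nec}) holds, and since $\nu$ is finite and $\om\ge c|k|$, this implies
$$
C_0=\int|k|^2\om^{-3}d\nu<\infty .
$$
It suffices to show that $\liminf e(P)/|P|^2\ge\frac12\gamma\cdot D\gamma$ along every sequence $P\to0$ with $P/|P|\to\gamma$.

We will cut the time axis into blocks to which the central limit theorem applies. Fix $\kappa\ge1$ and $0<\delta\le1/2$. Put $\ell=\kappa/|P|^2$ and $f=P1_{[0,\ell]}$, so that $\|f\|^2=\kappa$. Let $\chi$, $V$, $\Phi$ refer to $\N_{[0,\ell]}$, and define the Hilbert seminorm
$$
p(g)=\big(2V(f,g)^2+2\delta\kappa\|g\|^2\big)^{1/2}\le2\sqrt\kappa\,\|g\| .
$$

\begin{Proposition}\label{block}
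For all step functions $g$ on $[0,\ell]$,
\begin{equation}\label{blockbound}
\log\chi(f+g)\le-\tfrac12\kappa\,\gamma\cdot D\gamma+o(1)+\min(\kappa,p(g)),
\end{equation}
where $o(1)$ does not depend on $g$ and vanishes as $P\to0$. Moreover, $V(f,g)\to0$ for $g=k1_{[0,r]}$ and for $g=k1_{[\ell-r,\ell]}$, with $k$ and $r$ fixed.
\end{Proposition}

\begin{Proof}
By Theorem \ref{main}(ii) and convergence of moments, $V(f)\to\kappa\,\gamma\cdot D\gamma$ and $\Phi(f/\delta)\to0$. Convexity of $\Phi$ and $\Phi\le V/2$ give
$$
\Phi(f+g)\le\delta\,\Phi(f/\delta)+\frac{V(g)}{2(1-\delta)} .
$$
Subtracting $\frac12V(f+g)$ we obtain
$$
\log\chi(f+g)\le-\tfrac12V(f)+\delta\,\Phi(f/\delta)+|V(f,g)|+\delta\|g\|^2 .
$$
If $\delta\|g\|^2\le\kappa$, the last two terms sum to at most $p(g)$. Otherwise $p(g)\ge\kappa$. In either case we also have $\log\chi(f+g)\le0\le-\frac12V(f)+\kappa$. This proves (\ref{blockbound}).

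For the second claim let $V'$ be the variance form after deleting the bonds that cross the time $r$, respectively $\ell-r$. Then $V'-V\ge0$, and $(V'-V)(f)\to0$ by Proposition \ref{D}. By the Schwarz inequality $(V'-V)(f,g)\to0$. Finally $|V'(f,g)|\le|P||k|r\to0$, by independence.
\end{Proof}

Divide $[0,n\ell]$ into $n$ blocks of length $\ell$. Let $\La^\times$ be the part of $\La_{[0,n\ell]}$ consisting of bonds that cross a division point, and let $\av{\cdot}'$ be the expectation with these bonds deleted. A crossing bond is specified by $(k,\om)$, its length $t$, the first division point it contains, and the distance $u<\min(t,\ell)$ from its left end to that point. By Jensen's inequality and (\ref{subg}),
$$
\log\av{e^{S_{\La^\times}}}'\ge\int\big(1-\tfrac12\|h\|^2\big)\,d\La^\times\ge|\La^\times|-nC_0 .
$$
For a step function $g$ let $g^{(j)}$ be its restriction to the $j$-th block, translated to $[0,\ell]$. Applying (\ref{poisson}) to $\La^\times$ and then (\ref{blockbound}), we get
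\begin{eqnarray}
\av{\cos(P\cdot q_{n\ell})}_{[0,n\ell]}&=&\frac{e^{|\La^\times|}}{\av{e^{S_{\La^\times}}}'}\;\bE\prod_{j=1}^n\chi(f+K^{(j)})\nonumber\\
&\le&\exp\Big(n\big(C_0-\tfrac12\kappa\,\gamma\cdot D\gamma+o(1)\big)\Big)\,\bE\,e^F,\label{cut}
\end{eqnarray}
where $F=\sum_j\min(\kappa,p(K^{(j)}))$.

Adding a bond $h$, with either sign, changes $F$ by at most
$$
a(h)=\sum_j\min(\kappa,p(h^{(j)}))\le w(h)=\sum_jp(h^{(j)}).
$$
For a bounded function $F$ of a Poisson process with this property one has
\begin{equation}\label{conc}
\log\bE\,e^F\le\bE F+\int(e^a-1-a)\,d\La^\times,
\end{equation}
cf.\ \cite{Wu}. To see this, give the points independent uniform arrival times in $[0,1]$. The conditional expectation of $F$ given the points that have arrived is a compensated sum of jumps, and the jump caused by $h$ has modulus at most $a(h)$. The associated exponential supermartingale and $e^x-1-x\le e^{|x|}-1-|x|$ give (\ref{conc}).

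A bond of length $t$ covers at most $t/\ell$ blocks entirely and at most two partly. Hence, for $|P|\le c/4$,
$$
a\le2\kappa+2|P||k|t\le2\kappa+\tfrac12\om t,\qquad w\le2\sqrt\kappa\,|k|\Big(2\sqrt{\min(t,\ell)}+\frac t{\sqrt\ell}\Big).
$$
The quantity $w$ depends on the bond only through $k,t,u$. Put
$$
\zeta=\int d\nu\int_0^\infty dt\;e^{-\om t/2}\int_0^{\min(t,\ell)}w^2\,du .
$$
Since $e^a-1-a\le a^2e^a$, the integral in (\ref{conc}) is at most $ne^{2\kappa}\zeta$. Because of the random signs, $\bE\,p(K^{(j)})^2=\int p(h^{(j)})^2d\La^\times$, and so $\bE F\le n\sqrt\zeta$.

The inner integral in $\zeta$ is at most $36\kappa|k|^2t^2$, uniformly in $P$. For fixed $k,t,u$, the second part of Proposition \ref{block} shows that, as $P\to0$,
$$
w^2\to2\delta\kappa|k|^2\big(\sqrt u+\sqrt{t-u}\big)^2\le4\delta\kappa|k|^2t .
$$
By dominated convergence, $\limsup\zeta\le\zeta_0=64\,\delta\kappa C_0$. We insert these bounds into (\ref{cut}), let $n\to\infty$ and then $P\to0$. The result is
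$$
\kappa\liminf\frac{e(P)}{|P|^2}\ge\tfrac12\kappa\,\gamma\cdot D\gamma-C_0-\sqrt{\zeta_0}-e^{2\kappa}\zeta_0 .
$$
Letting first $\delta\to0$ and then $\kappa\to\infty$ proves Theorem \ref{mass}.

\section{Appendix: Proof of Proposition \ref{local}}

Let $J=[-a,a]$. Let $q$ have law $\N_{I_n}$, and let $q'$ arise from $q$ by replacing the increments within $J$ by independent Brownian ones. Given the increments outside $J$, those inside have density $e^{S(q)}/\E'(e^{S(q')})$ with respect to Wiener measure, where $\E'$ integrates the new increments. By Jensen's inequality the logarithm of this density is at most $S(q)-\E'S(q')$. Relative entropy is convex, so the entropy $H$ of the restriction of $\N_{I_n}$ to $J$ satisfies
$$
H\le\int\E\big(\cos q(h)-\cos q'(h)\big)\,d\La_{I_n}.
$$
Only bonds meeting $J$ contribute. By (\ref{subg}), $\E(q'(h)^2)\le\|h\|^2$, so each contributes at most $\min(2,\|h\|^2/2)$. Therefore
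\begin{eqnarray*}
H&\le&\int d\nu\int_0^\infty(t+2a)\,e^{-\om t}\min(2,|k|^2t/2)\,dt\\
&\le&C_a\int(1+\om^{-2})\frac{|k|^2}{\om+|k|^2}\,d\nu<\infty,
\end{eqnarray*}
uniformly in $n$. The densities on $J$ are thus uniformly integrable, hence weakly relatively compact in $L^1(\W^0)$. By Proposition \ref{limit}, every weak limit point is the density of the restriction of $\N_I$ to $J$. This is the assertion.
\hspace*{\fill}\ensuremath{\square}

\begin{thebibliography}{99}
\small
\bibitem{AH} A. Abdesselam, D. Hasler: Analyticity of the ground state energy for massless Nelson models. Commun. Math. Phys. 310 (2012).
\bibitem{BP} V. Betz, S. Polzer: A functional central limit theorem for polaron path measures. Comm. Pure Appl. Math. 75 (2022).
\bibitem{BSS} V. Betz, T. Schmidt, M. Sellke: Sub-diffusive regimes for long range self-interacting path measures. arXiv:2511.09472.
\bibitem{BS} V. Betz, H. Spohn: A central limit theorem for Gibbs measures relative to Brownian motion. Probab. Theory Relat. Fields 131 (2005).
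\bibitem{BT} G. Bley, L. Thomas: Estimates on functional integrals of quantum mechanics and non-relativistic quantum field theory. Commun. Math. Phys. 350 (2017).
\bibitem{BLL} H. J. Brascamp, E. H. Lieb, J. L. Lebowitz: The statistical mechanics of anharmonic lattices. Bull. Inst. Internat. Statist. 46 (1975).
\bibitem{DS} W. Dybalski, H. Spohn: Effective mass of the polaron -- revisited. Ann. Henri Poincar\'e 21 (2020).
\bibitem{ES} R. Edwards, A. Sokal: Generalization of the Fortuin--Kasteleyn--Swendsen--Wang representation and Monte Carlo algorithm. Phys. Rev. D 38 (1988).
\bibitem{EL} D. van Engelenburg, M. Lis: On the duality between height functions and continuous spin models. arXiv:2303.08596.
\bibitem{Fo} H. F\"ollmer: Time reversal on Wiener space. Lecture Notes in Math. 1158, Springer (1986).
\bibitem{FP} J. Fr\"ohlich, Y. M. Park: Correlation inequalities and the thermodynamic limit for classical and quantum continuous systems. Commun. Math. Phys. 59 (1978).
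\bibitem{FSS} J. Fr\"ohlich, B. Simon, T. Spencer: Infrared bounds, phase transitions and continuous symmetry breaking. Commun. Math. Phys. 50 (1976).
\bibitem{Gi} J. Ginibre: General formulation of Griffiths' inequalities. Commun. Math. Phys. 16 (1970).
\bibitem{Gu} M. Gubinelli: Gibbs measures for self-interacting Wiener paths. Markov Process. Related Fields 12 (2006).
\bibitem{GHL} M. Gubinelli, F. Hiroshima, J. L\H{o}rinczi: Ultraviolet renormalization of the Nelson Hamiltonian through functional integration. J. Funct. Anal. 267 (2014).
\bibitem{Mu} C. Mukherjee: Central limit theorem for Gibbs measures on path spaces including long range and singular interactions and homogenization of the stochastic heat equation. Ann. Appl. Probab. 32 (2022).
\bibitem{MV} C. Mukherjee, S. R. S. Varadhan: Identification of the polaron measure I. Comm. Pure Appl. Math. 73 (2020); corrigendum and addendum, ibid. 75 (2022).
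\bibitem{Po} S. Polzer: Lower bound on the energy-momentum relation of the polaron. arXiv:2607.05286.
\bibitem{RS} O. Regev, N. Stephens-Davidowitz: An inequality for Gaussians on lattices. SIAM J. Discrete Math. 31 (2017).
\bibitem{Sp} H. Spohn: Effective mass of the polaron: a functional integral approach. Ann. Phys. 175 (1987).
\bibitem{Wu} L. Wu: A new modified logarithmic Sobolev inequality for Poisson point processes and several applications. Probab. Theory Relat. Fields 118 (2000).
\end{thebibliography}

\end{document}
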